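\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Zk}{\mathrm{Z}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\title[A short proof of the non-ergodic structure theorem]{A short proof of the non-ergodic Host--Kra--Ziegler structure theorem via a single selection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Jamneshan and Machado proved that the $k$th Host--Kra factor of an arbitrary measure-preserving $\Z^d$-system is an inverse limit of bundles of $k$-step nilsystems over the invariant factor. We give a short deduction of this theorem from its ergodic case. The whole tower of nilfactors of an ergodic component, connecting maps included, is encoded as one point of a standard Borel space and chosen by one measurable selection. No joinings of nilsystems have to be analysed, and the vanishing of a single seminorm shows that the resulting bundles generate the Host--Kra factor.
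\end{abstract}

\maketitle

\section{Introduction}

The Host--Kra factors of an ergodic system are described by the following theorem. For $d=1$ it is due to Host and Kra \cite[Theorem 10.1]{hk} and, with a different construction of the same factors, to Ziegler \cite{z}. For general $d$ it is a special case of a theorem of Candela and Szegedy \cite[Theorem 1.2]{cs}.

\begin{theorem}\label{t:hkz}
For every $k\geq 1$, the Host--Kra factor $\Zk_k(\mathrm X)$ of an ergodic measure-preserving $\Z^d$-system $\mathrm X$ is isomorphic to the inverse limit of a sequence of $k$-step nilsystems.
\end{theorem}

Without ergodicity, the nilsystems must be allowed to vary with the ergodic component. This leads to bundles of nilsystems, whose definition is recalled in Section~\ref{s:prelim}. This note gives a short proof of the following theorem of Jamneshan and Machado \cite[Theorem 1.2]{jm}, on which the classification of $\mathrm{ASL}_d(\Z)$-invariant random subsets of $\Z^d$ in \cite{fm} relies.

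\begin{theorem}\label{t:main}
Let $k\geq 1$, and let $\mathrm X=(X,\nu,T)$ be any measure-preserving $\Z^d$-system, with invariant factor $\pi_0:X\to\Omega$. There are factor maps $\pi_n:\mathrm X\to \mathrm Y_n$, $n\geq 1$, which form an inverse system
\[
\mathrm Y_1\twoheadleftarrow \mathrm Y_2\twoheadleftarrow\cdots\twoheadleftarrow \mathrm X
\]
and have the following properties.
\begin{itemize}
\item[(i)] Every $\mathrm Y_n$ is a bundle of $k$-step nilsystems over $\Omega$, and $\pi_n$ followed by the bundle projection is $\pi_0$.
\item[(ii)] The inverse limit of the $\mathrm Y_n$ is isomorphic to $\Zk_k(\mathrm X)$.
\end{itemize}
\end{theorem}

We keep the basic strategy of \cite{jm}: apply Theorem~\ref{t:hkz} in each ergodic component, and make the choices measurable by means of the countability of nilmanifolds and the Jankov--von Neumann theorem. These three results are quoted here, as they are there. The simplification comes from three changes.

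First, in \cite{jm} an approximating nilfactor is selected separately for each level of accuracy. The resulting bundles need not be nested, and their joins are shown to be bundles again by Leibman's equidistribution theorem \cite{leibman-orbits} and a further selection. We select the entire inverse system at once, so that no joins are needed.

Second, in \cite{jm} factor maps are represented by graph joinings and recovered through a jointly measurable disintegration. We represent a map by a sequence of rational polynomials converging to it almost everywhere (Lemma~\ref{l:code}). Evaluation and composition are then Borel operations, which makes it easy to include the connecting maps in the selection.

Third, the proof in \cite{jm} starts from the fact that $\Zk_k$ is compatible with the ergodic decomposition, and ends with an $L^2$-approximation argument. We replace both by the requirement that one function have vanishing seminorm in each component.

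Selecting fiberwise isomorphisms measurably is a classical idea from von Neumann's reduction theory; see \cite{elliott}, and see \cite[Section 2.2]{adkl} for its use with ergodic components. Lemma~\ref{l:code} is a variant of the standard construction of universal functions in descriptive set theory, and we claim no novelty for it. Countability of nilmanifolds was already combined with a measurable section theorem by Leibman \cite{leibman-null}. For $d=1$, earlier non-ergodic results include the nilsequence decomposition of Chu, Frantzikinakis, and Host \cite[Proposition 3.1]{cfh} and, when $k=1$, the theorems of Frantzikinakis and Host \cite[Theorem 5.2]{fh} and of Edeko \cite[Theorem 3.1]{edeko}.

\section{Preliminaries}\label{s:prelim}

A \emph{system} $\mathrm X=(X,\nu,T)$ is a measure-preserving Borel action of $\Z^d$ on a standard Borel probability space. Factor maps are Borel, measure-preserving, and equivariant almost everywhere. We identify factors with invariant $\sigma$-algebras modulo null sets, and write $\N=\{1,2,\dots\}$.

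Let $\pi_0:(X,\nu)\to(\Omega,\mu)$ be the invariant factor and $\nu=\int_\Omega\nu_\xi\,d\mu(\xi)$ the ergodic decomposition. After deleting null sets, $\xi\mapsto\nu_\xi$ is a Borel kernel and every $\nu_\xi$ is invariant, ergodic, and concentrated on $\pi_0^{-1}(\xi)$.

We recall the seminorms of \cite{hk}. Put $\nu^{[0]}:=\nu$. Given $\nu^{[s]}$ on $X^{2^s}$, let $\I^{[s]}$ be the invariant $\sigma$-algebra of the diagonal action, and let $\nu^{[s+1]}$ be the relatively independent self-joining of $\nu^{[s]}$ over $\I^{[s]}$. For a bounded Borel function $f$ on $X$, put $f^{[0]}:=f$, $f^{[s+1]}:=f^{[s]}\otimes\overline{f^{[s]}}$, and
\[
\Lambda_s(f,\nu):=\int f^{[s]}\,d\nu^{[s]}.
\]
Thus $\Lambda_0(f,\nu)=\int f\,d\nu$ and
\begin{equation}\label{e:square}
\Lambda_{s+1}(f,\nu)=\norm{\E(f^{[s]}\mid\I^{[s]})}_{L^2(\nu^{[s]})}^2\geq|\Lambda_s(f,\nu)|^2.
\end{equation}
For $s\geq1$ one sets $\norm{f}_{U^s(\nu)}:=\Lambda_s(f,\nu)^{1/2^s}$, which depends only on the class of $f$ in $L^\infty(\nu)$. The \emph{$k$th Host--Kra factor} is the factor $\Zk_k(\mathrm X)$ such that, for all bounded $f$,
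\begin{equation}\label{e:Zk}
\norm{f}_{U^{k+1}(\nu)}=0\quad\Longleftrightarrow\quad\E(f\mid\Zk_k(\mathrm X))=0.
\end{equation}
It contains the invariant factor, since \eqref{e:square} gives
\[
\norm{\E(f\mid\I^{[0]})}_{L^2(\nu)}=\norm{f}_{U^1(\nu)}\leq\norm{f}_{U^{k+1}(\nu)}.
\]
The following properties are standard (compare \cite{hk,cfh} for $d=1$).

\begin{lemma}\label{l:seminorm}
Let $s\geq0$.
\begin{itemize}
\item[(a)] If $\pi$ is a factor map from $\mathrm X$ and $f$ is a bounded Borel function on its target, then $\Lambda_s(f\circ\pi,\nu)=\Lambda_s(f,\pi_*\nu)$.
\item[(b)] If $f$ is a bounded Borel function on $X$, then
\[
\Lambda_s(f,\nu)=\int_\Omega\Lambda_s(f,\nu_\xi)\,d\mu(\xi).
\]
\item[(c)] If $V$ is a standard Borel space and $(v,x)\mapsto f_v(x)$ is a bounded Borel function on $V\times X$, then $(\xi,v)\mapsto\Lambda_s(f_v,\nu_\xi)$ is Borel.
\end{itemize}
\end{lemma}

\begin{proof}
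For $s=0$, (a) and (b) are immediate, and (c) follows from the case of indicators of rectangles by the monotone class theorem. Let $F_L:=\{1,\dots,L\}^d$. By \eqref{e:square} and the mean ergodic theorem, in every system
\[
\Lambda_{s+1}(f,\nu)=\lim_{L\to\infty}\frac1{|F_L|}\sum_{t\in F_L}\Lambda_s\bigl(f\cdot\overline{f\circ T^t},\nu\bigr).
\]
All three assertions follow by induction on $s$, with bounded convergence used for (b).
\end{proof}

A \emph{$k$-step nilmanifold} is a quotient $M=N/\Gamma$ of a compactly generated Lie group $N$, nilpotent of step at most $k$, by a discrete cocompact subgroup $\Gamma$. It carries the Haar probability measure $m_M$. Each $\alpha\in\Hom(\Z^d,N)$ acts on $(M,m_M)$ by left translations, and the result is a \emph{$k$-step nilsystem}\footnote{Compact generation is no restriction in Theorem~\ref{t:hkz}. The subgroup of $N$ generated by the identity component and $\alpha(\Z^d)$ is compactly generated, and its orbits in $M$ are open and invariant. If the action is ergodic, this subgroup is therefore transitive and can replace $N$.}. We regard $\Hom(\Z^d,N)$ as a closed subset of $N^d$. The next definition is that of \cite{jm}.

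\begin{definition}[Bundle of nilsystems]\label{d:bundle}
Let $(\Omega_j)_{j\in\N}$ be a measurable partition of $(\Omega,\mu)$. For each $j$, let $M_j=N_j/\Gamma_j$ be a $k$-step nilmanifold, and let $\xi\mapsto\alpha_\xi$ be a measurable map from $\Omega_j$ to $\Hom(\Z^d,N_j)$ such that almost every $\alpha_\xi$ acts ergodically on $M_j$. These data define a \emph{bundle of $k$-step nilsystems over $\Omega$}, namely the system with space, measure, and action
\[
\bigsqcup_j\Omega_j\times M_j,\qquad \sum_j\mu|_{\Omega_j}\otimes m_{M_j},\qquad t\cdot(\xi,y)=(\xi,\alpha_\xi(t)y).
\]
Its \emph{bundle projection} is $(\xi,y)\mapsto\xi$.
\end{definition}

We quote two textbook results.

\begin{theorem}[Countability of nilmanifolds]\label{t:countable}
The pairs $(N,\Gamma)$ consisting of a compactly generated nilpotent Lie group and a discrete cocompact subgroup fall into countably many isomorphism classes.
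\end{theorem}

\begin{proof}
See \cite[Part 3]{hkb}; the result is quoted in this form in \cite[Section 2]{jm}.
\end{proof}

\begin{theorem}[Jankov--von Neumann]\label{t:jvn}
Let $(\Omega,\mu)$ be a standard Borel probability space, $V$ a standard Borel space, and $R\subseteq\Omega\times V$ a Borel set whose sections $R_\xi$ are all nonempty. Then there is a Borel map $\sigma:\Omega\to V$ with $(\xi,\sigma(\xi))\in R$ for $\mu$-a.e.\ $\xi$.
\end{theorem}

\begin{proof}
By \cite[Theorems 18.1 and 21.10]{ke} there is a $\mu$-measurable selector, and it agrees almost everywhere with a Borel map.
\end{proof}

Our last tool parametrizes Borel maps modulo null sets, for all measures simultaneously, by the Polish space $\mathsf C:=\N^\N$.

\begin{lemma}\label{l:code}
Let $V,W$ be nonempty standard Borel spaces. There is a Borel map
\[
\mathsf C\times V\to W,\qquad(c,v)\mapsto[c](v),
\]
such that for every Borel map $f:V\to W$ and every Borel probability measure $\eta$ on $V$, some $c\in\mathsf C$ satisfies $[c]=f$ $\eta$-almost everywhere.
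\end{lemma}

\begin{proof}
Identify $V$ and $W$ with Borel subsets of $[0,1]$, fix $w_0\in W$, and list the polynomials with rational coefficients as $p_1,p_2,\dots$. Set
\[
[c](v):=\lim_{i\to\infty}p_{c(i)}(v)
\]
if this limit exists and lies in $W$, and $[c](v):=w_0$ otherwise. This is Borel in $(c,v)$. The $p_i$ are dense in the real space $L^2(\eta)$, so some sequence of them converges to $f$ in $L^2(\eta)$. A subsequence converges $\eta$-almost everywhere, and its indices form the required $c$.
\end{proof}

We fix one such parametrization for each pair $V,W$ that occurs below, and call $[c]$ the map \emph{coded} by $c$.

\section{Proof of Theorem \ref{t:main}}

The systems $\mathrm X$ and $\Zk_k(\mathrm X)$ have the same invariant factor, so we may replace the former by the latter. By \eqref{e:Zk} and Lemma~\ref{l:seminorm}(a), every bounded Borel function $g$ on $X$ then satisfies
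\begin{equation}\label{e:norm}
\norm{g}_{U^{k+1}(\nu)}=0\quad\Longrightarrow\quad g=0\quad\nu\text{-a.e.}
\end{equation}
We use the following notation.
\begin{itemize}
\item $\iota:X\to[0,1]$ is a Borel isomorphism onto a Borel subset of $[0,1]$. In particular, $\iota$ generates the $\sigma$-algebra of $X$.
\item $M_j=N_j/\Gamma_j$, $j\in\N$, is a list of all $k$-step nilmanifolds up to isomorphism (Theorem~\ref{t:countable}). We form the standard Borel spaces
\[
\mathsf M:=\bigsqcup_jM_j,\qquad\mathsf P:=\bigsqcup_j\Hom(\Z^d,N_j).
\]
\item For $\alpha$ in the $j$th piece of $\mathsf P$, we write $m_\alpha$ for $m_{M_j}$, viewed as a measure on $\mathsf M$. For $t\in\Z^d$, the map $S_\alpha^t:\mathsf M\to\mathsf M$ is translation by $\alpha(t)$ on $M_j$ and the identity elsewhere.
\end{itemize}
Thus $(\alpha,y)\mapsto S_\alpha^ty$ is Borel, and every $k$-step nilsystem is isomorphic to $(\mathsf M,m_\alpha,S_\alpha)$ for some $\alpha\in\mathsf P$.

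\subsection*{The relation between components and towers}

A \emph{tower} is a tuple $\bigl((\alpha_n,\phi_n,\rho_n)_{n\in\N},\theta\bigr)$ of elements $\alpha_n\in\mathsf P$ and Borel maps
\[
\phi_n:X\to\mathsf M,\qquad\rho_n:\mathsf M\to\mathsf M,\qquad\theta:\mathsf M^\N\to[0,1].
\]
Write $\phi:=(\phi_n)_{n\in\N}:X\to\mathsf M^\N$. The tower is \emph{admissible for $\xi\in\Omega$} if, for all $n\in\N$ and $t\in\Z^d$,
\begin{itemize}
\item[(R1)] $(\phi_n)_*\nu_\xi=m_{\alpha_n}$;
\item[(R2)] $\phi_n\circ T^t=S_{\alpha_n}^t\circ\phi_n$ holds $\nu_\xi$-a.e.;
\item[(R3)] $\phi_n=\rho_n\circ\phi_{n+1}$ holds $\nu_\xi$-a.e.;
\item[(R4)] $\norm{\iota-\theta\circ\phi}_{U^{k+1}(\nu_\xi)}=0$.
\end{itemize}
A point $q=\bigl((\alpha_n,a_n,b_n)_n,c\bigr)$ of the standard Borel space
\[
\mathsf Q:=(\mathsf P\times\mathsf C\times\mathsf C)^\N\times\mathsf C
\]
codes the tower $\bigl((\alpha_n,[a_n],[b_n])_n,[c]\bigr)$. Let $R\subseteq\Omega\times\mathsf Q$ be the set of pairs $(\xi,q)$ for which this tower is admissible for $\xi$.

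\begin{lemma}\label{l:borel}
The set $R$ is Borel.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:code}, each of
\[
\phi_n(T^tx),\qquad S_{\alpha_n}^t\phi_n(x),\qquad\rho_n(\phi_{n+1}(x)),\qquad\theta(\phi(x))
\]
is a Borel function of $(q,x)$. Condition (R1) says that $\int1_B\circ\phi_n\,d\nu_\xi=m_{\alpha_n}(B)$ for all $B$ in a fixed countable algebra generating the Borel sets of $\mathsf M$. Here the right-hand side depends only on the piece of $\mathsf P$ containing $\alpha_n$. Conditions (R2) and (R3) say that the indicator of the set where the two sides differ has $\nu_\xi$-integral zero. These are countably many Borel conditions on $(\xi,q)$, by Lemma~\ref{l:seminorm}(c) with $s=0$. The same lemma with $s=k+1$ shows that (R4) is Borel.
\end{proof}

\begin{lemma}\label{l:nonempty}
Every section $R_\xi$ is nonempty.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{t:hkz} to the ergodic system $\mathrm X_\xi:=(X,\nu_\xi,T)$. It provides $\alpha_n$, $\phi_n$, and $\rho_n$ satisfying (R1)--(R3), such that $\phi$ generates $\Zk_k(\mathrm X_\xi)$ modulo $\nu_\xi$-null sets. Hence there is a Borel function $\theta:\mathsf M^\N\to[0,1]$ with
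\[
\E_{\nu_\xi}(\iota\mid\Zk_k(\mathrm X_\xi))=\theta\circ\phi\qquad\nu_\xi\text{-a.e.}
\]
Then (R4) holds by \eqref{e:Zk}, applied in $\mathrm X_\xi$ to $\iota-\theta\circ\phi$.

By Lemma~\ref{l:code}, we can replace $\phi_n$, $\rho_n$, and $\theta$ by coded maps that agree with them almost everywhere for the measures $\nu_\xi$, $(\phi_{n+1})_*\nu_\xi$, and $\phi_*\nu_\xi$, respectively. Each map on $X$ appearing in (R1)--(R4) changes only on a $\nu_\xi$-null set, so the coded tower is still admissible for $\xi$.
\end{proof}

\subsection*{Assembling the bundles}

Theorem~\ref{t:jvn} now gives a Borel map $\sigma:\Omega\to\mathsf Q$ such that the tower
\[
\bigl((\alpha_{n,\xi},\phi_{n,\xi},\rho_{n,\xi})_{n\in\N},\theta_\xi\bigr)
\]
coded by $\sigma(\xi)$ is admissible for $\mu$-a.e.\ $\xi$. By Lemma~\ref{l:code}, the maps $\phi_{n,\xi}$, $\rho_{n,\xi}$, and $\theta_\xi$ are jointly Borel in $\xi$ and their arguments.

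Let $\Omega_{n,j}$ be the Borel set of $\xi$ for which $\alpha_{n,\xi}$ lies in the $j$th piece of $\mathsf P$. Let $\mathrm Y_n$ be the system on $Y_n:=\bigsqcup_j\Omega_{n,j}\times M_j\subseteq\Omega\times\mathsf M$ with action $t\cdot(\xi,y):=(\xi,\alpha_{n,\xi}(t)y)$ and measure
\[
\sum_j\mu|_{\Omega_{n,j}}\otimes m_{M_j}=\int_\Omega\delta_\xi\otimes m_{\alpha_{n,\xi}}\,d\mu(\xi).
\]
By (R1) and (R2), for almost every $\xi$ the fiber over $\xi$ is a factor of $(X,\nu_\xi,T)$, and hence is ergodic. So $\mathrm Y_n$ is a bundle of $k$-step nilsystems over $\Omega$.

Define Borel maps into $\Omega\times\mathsf M$ by
\[
\pi_n(x):=\bigl(\pi_0(x),\phi_{n,\pi_0(x)}(x)\bigr),\qquad r_n(\xi,y):=\bigl(\xi,\rho_{n,\xi}(y)\bigr).
\]
Since $\pi_0=\xi$ holds $\nu_\xi$-a.e., conditions (R1)--(R3) give, for almost every $\xi$, the identity $(\pi_n)_*\nu_\xi=\delta_\xi\otimes m_{\alpha_{n,\xi}}$ together with
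\[
\pi_n(T^tx)=t\cdot\pi_n(x),\qquad\pi_n(x)=r_n(\pi_{n+1}(x))\qquad\text{for $\nu_\xi$-a.e.\ }x.
\]
Integrating in $\xi$ shows that $\pi_n$ takes values in $Y_n$ almost everywhere, that it is a factor map $\mathrm X\to\mathrm Y_n$, and that $\pi_n=r_n\circ\pi_{n+1}$ holds $\nu$-a.e. The last identity makes $r_n$ a factor map $\mathrm Y_{n+1}\to\mathrm Y_n$. We have obtained an inverse system, and it satisfies (i) because the first coordinate of $\pi_n$ is $\pi_0$.

\subsection*{Identifying the inverse limit}

The function $h:X\to[0,1]$ given by
\[
h(x):=\theta_{\pi_0(x)}\Bigl(\bigl(\phi_{n,\pi_0(x)}(x)\bigr)_{n\in\N}\Bigr)
\]
is a Borel function of the sequence $(\pi_n(x))_{n\in\N}$. By Lemma~\ref{l:seminorm}(b) and (R4),
\[
\norm{\iota-h}_{U^{k+1}(\nu)}^{2^{k+1}}=\int_\Omega\norm{\iota-h}_{U^{k+1}(\nu_\xi)}^{2^{k+1}}\,d\mu(\xi)=0.
\]
Therefore $\iota=h$ holds $\nu$-a.e., by \eqref{e:norm}. As $\iota$ generates the $\sigma$-algebra of $X$, so do the maps $\pi_n$, modulo null sets. Hence $\mathrm X$ is isomorphic to $\varprojlim_n\mathrm Y_n$. This is (ii), and Theorem~\ref{t:main} is proved. \qed

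\begin{thebibliography}{99}

\bibitem{adkl}
J.~Aaronson, A.~I.~Danilenko, J.~Ku{\l}aga-Przymus, and M.~Lema\'nczyk,
\newblock Unveiling universality, encloseness, and orthogonality in dynamics (with an appendix by T.~Austin),
\newblock Preprint, arXiv:2604.21392 (2026).

\bibitem{cs}
P.~Candela and B.~Szegedy,
\newblock \emph{Nilspace factors for general uniformity seminorms, cubic exchangeability and limits},
\newblock Mem. Amer. Math. Soc., no.~1425, 2023.

\bibitem{cfh}
Q.~Chu, N.~Frantzikinakis, and B.~Host,
\newblock Ergodic averages of commuting transformations with distinct degree polynomial iterates,
\newblock \emph{Proc. Lond. Math. Soc. (3)} \textbf{102} (2011), 801--842.

\bibitem{edeko}
N.~Edeko,
\newblock On the isomorphism problem for non-minimal transformations with discrete spectrum,
\newblock \emph{Discrete Contin. Dyn. Syst.} \textbf{39} (2019), 6001--6021.

\bibitem{elliott}
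G.~A.~Elliott,
\newblock An extension of some results of Takesaki in the reduction theory of von Neumann algebras,
\newblock \emph{Pacific J. Math.} \textbf{39} (1971), 145--148.

\bibitem{fm}
M.~Fr\k{a}czyk and S.~Machado,
\newblock $\mathrm{ASL}_n(\Z)$ invariant random subsets of $\Z^n$,
\newblock Preprint, arXiv:2605.16921 (2026).

\bibitem{fh}
N.~Frantzikinakis and B.~Host,
\newblock Weighted multiple ergodic averages and correlation sequences,
\newblock \emph{Ergodic Theory Dynam. Systems} \textbf{38} (2018), 81--142.

\bibitem{hk}
B.~Host and B.~Kra,
\newblock Nonconventional ergodic averages and nilmanifolds,
\newblock \emph{Ann. of Math. (2)} \textbf{161} (2005), 397--488.

\bibitem{hkb}
B.~Host and B.~Kra,
\newblock \emph{Nilpotent Structures in Ergodic Theory},
\newblock Mathematical Surveys and Monographs, vol.~236, American Mathematical Society, 2018.

\bibitem{jm}
A.~Jamneshan and S.~Machado,
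\newblock The non-ergodic Host--Kra--Ziegler structure theorem for $\Z^d$-actions via measurable selections,
\newblock Preprint, arXiv:2601.09553 (2026).

\bibitem{ke}
A.~S.~Kechris,
\newblock \emph{Classical Descriptive Set Theory},
\newblock Graduate Texts in Mathematics, vol.~156, Springer, 1995.

\bibitem{leibman-orbits}
A.~Leibman,
\newblock Pointwise convergence of ergodic averages for polynomial actions of $\Z^d$ by translations on a nilmanifold,
\newblock \emph{Ergodic Theory Dynam. Systems} \textbf{25} (2005), 215--225.

\bibitem{leibman-null}
A.~Leibman,
\newblock Nilsequences, null-sequences, and multiple correlation sequences,
\newblock \emph{Ergodic Theory Dynam. Systems} \textbf{35} (2015), 176--191.

\bibitem{z}
T.~Ziegler,
\newblock Universal characteristic factors and Furstenberg averages,
\newblock \emph{J. Amer. Math. Soc.} \textbf{20} (2007), 53--97.

\end{thebibliography}

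\end{document}
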